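\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ho}{\widetilde H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
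\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Selection Theorems for Serre's Condition and Serre Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Serre's condition $(S_\ell)$ passes from a simplicial complex to every subcomplex whose restrictions to the facets satisfy $(S_\ell)$ and have a common dimension. This removes the coloring from the rank selection theorem of Holmes and Lyle and proves their conjecture on excellent sets of faces. For balanced complexes of arbitrary type, we determine exactly which selections of types preserve $(S_\ell)$. We also extend rank selection from Stanley--Reisner rings to set-theoretic complete intersections with $F$-injective or Du Bois singularities. Finally, we show that the face rings of a complex and of its barycentric subdivision are isomorphic over their common parameter ring, and deduce a conjecture of Adams and Reiner.
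\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, and let $k[\Delta]$ be the Stanley--Reisner ring of a finite simplicial complex $\Delta$. The depth of $k[\Delta]$ and Serre's conditions $(S_\ell)$ are governed by the homology of the links of $\Delta$, and they are easily lost on passing to a subcomplex. A selection theorem identifies subcomplexes for which they survive. The aim of this paper is to find the natural generality of such theorems.

The classical setting is that of a \emph{balanced} complex. Here $\dim\Delta=d-1$, and the vertices are divided into color classes $V_1,\dots,V_d$ so that no face repeats a color. For $S\subseteq[d]$, the rank selected subcomplex $\Delta_S$ consists of the faces whose colors lie in $S$. Stanley \cite{St79} proved that $\Delta_S$ is Cohen--Macaulay when $\Delta$ is. Munkres \cite{Mu84} and Hibi \cite{Hi91} showed that discarding one color lowers the depth by at most one. Holmes and Lyle extended Stanley's theorem as follows.

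\begin{theorem}[{\cite[Theorem 1.3]{HL21}}]\label{HL}
If a balanced complex $\Delta$ satisfies $(S_\ell)$, then so does every $\Delta_S$.
\end{theorem}

They also proposed a version in which faces are removed instead of vertices. A set $A$ of nonempty faces of $\Delta$ is \emph{independent} if each facet contains at most one member of $A$, and \emph{excellent} if each facet contains exactly one. Let $\Delta_A$ consist of the faces containing no member of $A$.

\begin{conj}[{\cite[Conjecture 6.2]{HL21}}]\label{HLconj}
If $\Delta$ satisfies $(S_\ell)$ and $A$ is excellent, then $\Delta_A$ satisfies $(S_\ell)$.
\end{conj}

White \cite{Wh22} has since obtained Theorem \ref{HL} for relative complexes. Skeleta are also known to inherit $(S_\ell)$ \cite{HTYZ}, and this has been refined by Muta and Terai \cite{MT25} and by Ficarra \cite{Fi26} using the \emph{Serre depth}, which we write as $\depth_\ell$ (Definition \ref{serredepth}). This invariant is the usual depth when $\ell=\infty$, and it equals $\dim k[\Delta]$ exactly when $\Delta$ is pure and satisfies $(S_\ell)$.

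Our main result applies to every subcomplex of every complex, and it asks only that the subcomplex be examined one facet at a time. We write $\Gamma|_F$ for the complex of faces of $\Gamma$ contained in $F$.

\begin{theorem}\label{main}
Let $\Gamma$ be a subcomplex of $\Delta$ and let $1\le\ell\le\infty$. With $F$ running over the facets of $\Delta$,
\[
\depth_\ell\Gamma\ \ge\ \depth_\ell\Delta-\max_F\bigl(|F|-\depth_\ell\Gamma|_F\bigr).
\]
In particular, if $\Delta$ satisfies $(S_\ell)$, and the complexes $\Gamma|_F$ satisfy $(S_\ell)$ and all have the same dimension, then $\Gamma$ satisfies $(S_\ell)$.
\end{theorem}

Theorem \ref{HL} is the case in which each $\Gamma|_F$ is a simplex. Conjecture \ref{HLconj} is the case in which each $\Gamma|_F$ has a single minimal nonface in $F$. We derive Theorem \ref{main} from an equality (Theorem \ref{exact}), which also yields a converse to Theorem \ref{HL} (Corollary \ref{converse}).

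For subcomplexes defined by colors, the facet condition is necessary as well as sufficient. Let the vertices be divided into classes $V_1,\dots,V_n$, and give a face $G$ the type $\tp G=(|G\cap V_1|,\dots,|G\cap V_n|)$. Following \cite{St79}, $\Delta$ is \emph{balanced of type $\ba$} if every facet has type $\ba$. For a nonempty order ideal $M$ of $\{\bb\in\mathbb N^n\mid \bb\le\ba\}$, set
\[
\Delta_M=\{G\in\Delta\mid \tp G\in M\},\qquad I_M=(z^{\ba-\bb}\mid \bb\in M)\subseteq k[z_1,\dots,z_n].
\]
Put $\reg_\ell I_M=\max\{j-i\mid \beta_{i,j}(I_M)\ne0,\ i<\ell\}$, where the $\beta_{i,j}$ are the graded Betti numbers.

\begin{theorem}\label{types}
Let $\Delta$ be balanced of type $\ba$ and dimension $d-1$. Then
\[
\depth_\ell\Delta-\reg_\ell I_M\ \le\ \depth_\ell\Delta_M\ \le\ d-\reg_\ell I_M.
\]
If $\Delta$ satisfies $(S_\ell)$, the two bounds agree. In that case, for $\ell\ge2$, the complex $\Delta_M$ satisfies $(S_\ell)$ if and only if there is an integer $c$ with $\beta_{i,j}(I_M)=0$ whenever $i<\ell$ and $j\ne i+c$.
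\end{theorem}

Rank selections and skeleta both correspond to principal ideals $I_M$.

The phenomenon is not confined to Stanley--Reisner rings. Dividing a local ring by a regular sequence of length $c$ can weaken $(S_\ell)$ to $(S_{\ell-c})$; compare \cite[Corollary 1.8]{Fi26}. We show that nothing is lost on passing to the reduced quotient, provided its singularities are mild. Let $\cd(J,R)$ be the largest $i$ with $H^i_J(R)\neq0$.

\begin{theorem}\label{rings}
Let $R$ be a quotient of a Gorenstein local ring, and assume that $R$ contains a field. Let $J$ be a proper ideal such that each localization of $R/J$ at a prime is $F$-injective or cohomologically full. Then
\[
\depth_\ell R/J\ \ge\ \depth_\ell R-\cd(J,R).
\]
In particular, if $R$ is equidimensional and satisfies $(S_\ell)$, and $J$ is the radical of an ideal generated by part of a system of parameters, then $R/J$ satisfies $(S_\ell)$.
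\end{theorem}

The hypothesis on $R/J$ holds for Du Bois singularities and for localizations of Stanley--Reisner rings, and it cannot be omitted (Example \ref{quartic}).

Lastly, Holmes and Lyle compute the depth of an arbitrary complex from the rank selected subcomplexes of its barycentric subdivision $\sd\Delta$ \cite[Corollary 4.5]{HL21}. Both $k[\Delta]$ and $k[\sd\Delta]$ are modules over $P=k[t_1,\dots,t_d]$, where $t_j$ acts as the sum of the faces of cardinality $j$. Adams and Reiner \cite[Conjecture 6.1]{AR23} conjectured that the two modules have the same equivariant Betti numbers. Murai asked whether they are isomorphic, and Blum-Smith and Marques \cite{BM25} constructed an equivariant isomorphism for Cohen--Macaulay complexes when the order of the group is invertible. We remove the Cohen--Macaulay hypothesis.

\begin{theorem}\label{bary}
Let $\Delta$ be a simplicial complex, or more generally a simplicial poset. Then $k[\Delta]\cong k[\sd\Delta]$ as graded $P$-modules. If $G$ is a group of automorphisms of $\Delta$ whose order is invertible in $k$, the isomorphism can be chosen $G$-equivariant.
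\end{theorem}

The Adams--Reiner conjecture follows in every characteristic (Corollary \ref{ARcor}).

Section 2 fixes notation. Theorem \ref{main} and Conjecture \ref{HLconj} are proved in Section 3, and Theorems \ref{types}, \ref{rings} and \ref{bary} in Sections 4, 5 and 6. Section 7 gives examples on sharpness and a question.

\section{Background and Notation}

All complexes are finite and contain the empty face. Homology has coefficients in $k$, and $\ho_{-1}(X)\neq0$ exactly when $X=\{\varnothing\}$. For a set $W$ and a face $T\in\Delta$, put
\begin{align*}
\Delta|_W&=\{G\in\Delta\mid G\subseteq W\},\\
\st_\Delta T&=\{G\in\Delta\mid G\cup T\in\Delta\},\\
\lk_\Delta T&=\{G\in\st_\Delta T\mid G\cap T=\varnothing\}.
\end{align*}
We write $\Delta-v$ for the complex of faces not containing $v$. The barycentric subdivision $\sd\Delta$ is the complex of chains of nonempty faces of $\Delta$. It has the same homology as $\Delta$, and it is balanced when a face is colored by its cardinality.

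It is convenient to record where the homology of a complex begins:
\[
\kappa(X)=\inf\{i\ge0\mid \ho_{i-1}(X)\ne0\}.
\]
Thus $\kappa(X)=\infty$ exactly when $X$ is acyclic. By the K\"unneth formula, joins satisfy $\kappa(X*Y)=\kappa(X)+\kappa(Y)$. For a vertex $v$ of $X$, the homology sequence of the pair $(X,X-v)$ reads
\begin{equation}\label{les}
\ho_i(X)\to\ho_{i-1}(\lk_Xv)\to\ho_{i-1}(X-v)\to\ho_{i-1}(X)\to\ho_{i-2}(\lk_Xv).
\end{equation}
In particular,
\begin{equation}\label{kappadel}
\kappa(X-v)\ge\min\{\kappa(X),\kappa(\lk_Xv)\}.
\end{equation}

A Noetherian ring $R$ satisfies $(S_\ell)$ if $\depth R_\fp\ge\min\{\ell,\dim R_\fp\}$ for all primes $\fp$. We say that $\Delta$ satisfies $(S_\ell)$ if $k[\Delta]$ does. Every complex satisfies $(S_1)$.

\begin{defn}\label{serredepth}
Let $1\le\ell\le\infty$. For a complex $\Delta$, and for a quotient $R$ of a Gorenstein local ring, set
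\begin{align*}
\depth_\ell\Delta&=\min\{|T|+\kappa(\lk_\Delta T)\mid T\in\Delta,\ \kappa(\lk_\Delta T)<\ell\},\\
\depth_\ell R&=\min\{\dim R/\fp+\depth R_\fp\mid \fp\in\operatorname{Spec}R,\ \depth R_\fp<\ell\}.
\end{align*}
\end{defn}

Facets and minimal primes show that these sets are nonempty. By Hochster's formula \cite[Theorem 5.3.8]{BH98} and local duality, these numbers are the Serre depths of \cite{MT25,Fi26}, and $\depth_\infty$ is the usual depth. We use the following criteria.

\begin{prop}\label{criterion}
\begin{enumerate}
\item \textup{(\cite{Te07})} Let $\dim\Delta=d-1$. Then $\depth_\ell\Delta\le d$, with equality if and only if $\Delta$ is pure and satisfies $(S_\ell)$. For $\ell\ge2$, purity follows from $(S_\ell)$.
\item \textup{(\cite[Theorem A]{Fi26})} We have $\depth_\ell R\le\dim R$, with equality if and only if $R$ is equidimensional and satisfies $(S_\ell)$.
\end{enumerate}
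\end{prop}

\section{Selection Theorems for Serre's Condition}

We begin with a topological lemma. Its inequality is a fiber argument of the kind introduced by Quillen \cite{Qu78} and applied to Cohen--Macaulay posets in \cite{Ba80,BWW05}. We include the proof, since we also need the case of equality.

\begin{lem}\label{fiber}
Let $\Gamma$ be a subcomplex of $\Delta$, and set
\[
\mu=\min_{\sigma\in\Delta}\bigl(\kappa(\lk_\Delta\sigma)+\kappa(\Gamma|_\sigma)\bigr).
\]
Then $\kappa(\Gamma\cap\st_\Delta U)\ge\mu$ for every $U\in\Delta$. Equality holds if the minimum is attained at $\sigma=U$.
\end{lem}

\begin{proof}
Put $\Delta'=\st_\Delta U$ and $\Gamma'=\Gamma\cap\Delta'$. For $\sigma\in\Delta'$ we have $\Gamma'|_\sigma=\Gamma|_\sigma$. Moreover $\lk_{\Delta'}\sigma$ equals $\lk_\Delta\sigma$ if $U\subseteq\sigma$, and is a cone otherwise.

List the faces of $\Delta'$ outside $\Gamma'$ as $\sigma_1,\dots,\sigma_r$, in order of nondecreasing cardinality. Let $X_0=\sd\Delta'$ and $X_t=X_{t-1}-\sigma_t$, so that $X_r=\sd\Gamma'$. The vertices of $X_{t-1}$ strictly below $\sigma_t$ are the nonempty faces of $\Gamma|_{\sigma_t}$, while no face above $\sigma_t$ has yet been deleted. Hence
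\[
L_t:=\lk_{X_{t-1}}\sigma_t\ \cong\ \sd(\Gamma|_{\sigma_t})*\sd(\lk_{\Delta'}\sigma_t).
\]
It follows that $\kappa(L_t)\ge\mu$, and that $L_t$ is acyclic unless $U\subseteq\sigma_t$. We also have $\kappa(X_0)\ge\mu$. Indeed, $\Delta'$ is a cone if $U\ne\varnothing$, and if $U=\varnothing$ then $\kappa(\Delta')$ is the term $\sigma=\varnothing$ in the definition of $\mu$. Repeated use of \eqref{kappadel} gives $\kappa(\Gamma')\ge\mu$.

Now suppose that the minimum is attained at $U$. We may assume $\mu<\infty$. Since $\ho_{\mu-2}(L_t)=0$, each map $\ho_{\mu-1}(X_t)\to\ho_{\mu-1}(X_{t-1})$ is onto, by \eqref{les}. So it suffices to find one $t$ with $\ho_{\mu-1}(X_t)\ne0$. If $U=\varnothing$, take $t=0$. Otherwise $U\notin\Gamma$, because $\Gamma|_U$ is not acyclic, so $U=\sigma_t$ for some $t$. None of $\sigma_1,\dots,\sigma_{t-1}$ contains $U$. Thus $X_0$ and $L_1,\dots,L_{t-1}$ are acyclic, and so is $X_{t-1}$. Now \eqref{les} gives $\ho_{\mu-1}(X_t)\cong\ho_{\mu-1}(L_t)$, which is nonzero since $\kappa(L_t)=\mu$.
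\end{proof}

Applying the lemma in every link gives a formula with no hypotheses on $\Delta$ or $\Gamma$.

\begin{theorem}\label{exact}
Let $\Gamma$ be a subcomplex of $\Delta$. For $T\in\Gamma$ and $T\subseteq\sigma\in\Delta$, put
\[
\mu(T,\sigma)=\kappa(\lk_\Delta\sigma)+\kappa(\lk_{\Gamma|_\sigma}T).
\]
Then
\[
\min_{U\in\Delta}\depth_\ell(\Gamma\cap\st_\Delta U)=\min\{|T|+\mu(T,\sigma)\mid \mu(T,\sigma)<\ell\}.
\]
\end{theorem}

\begin{proof}
Fix $T\in\Gamma$. It is a face of $\Gamma\cap\st_\Delta U$ exactly when $T\cup U\in\Delta$, and its link there is
\[
\lk_\Gamma T\cap\st_{\lk_\Delta T}(U\setminus T).
\]
As $U$ varies, $U\setminus T$ runs through all faces of $\lk_\Delta T$. Apply Lemma \ref{fiber} to $\lk_\Gamma T\subseteq\lk_\Delta T$, noting that $\lk_{\lk_\Delta T}(\sigma\setminus T)=\lk_\Delta\sigma$ and $(\lk_\Gamma T)|_{\sigma\setminus T}=\lk_{\Gamma|_\sigma}T$. It shows that the least value of $\kappa$ on the displayed links is $\mu_T:=\min_\sigma\mu(T,\sigma)$. Both sides of the formula therefore equal $\min\{|T|+\mu_T\mid T\in\Gamma,\ \mu_T<\ell\}$.
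\end{proof}

\begin{lem}\label{delete}
For every complex $X$ and every $v$, we have $\depth_\ell(X-v)\ge\depth_\ell X-1$.
\end{lem}

\begin{proof}
Let $T\in X-v$ with $i=\kappa(\lk_{X-v}T)<\ell$. If $T\cup\{v\}\notin X$, then $\lk_{X-v}T=\lk_XT$. Otherwise \eqref{kappadel}, applied to $\lk_XT$, shows that $\kappa(\lk_XT)\le i$ or $\kappa(\lk_X(T\cup\{v\}))\le i$. In every case $\depth_\ell X\le|T|+1+i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=\max_F(|F|-\depth_\ell\Gamma|_F)$. Since $\st_\Delta\varnothing=\Delta$, Theorem \ref{exact} provides $T\subseteq\sigma$ such that $p=\kappa(\lk_\Delta\sigma)$ and $q=\kappa(\lk_{\Gamma|_\sigma}T)$ satisfy
\[
p+q<\ell\qquad\text{and}\qquad\depth_\ell\Gamma\ge|T|+p+q.
\]
As $p<\ell$, we have $|\sigma|+p\ge\depth_\ell\Delta$. Choose a facet $F\supseteq\sigma$ of $\Delta$. As $q<\ell$, Lemma \ref{delete} gives
\[
|T|+q\ \ge\ \depth_\ell\Gamma|_\sigma\ \ge\ \depth_\ell\Gamma|_F-|F\setminus\sigma|\ \ge\ |\sigma|-c.
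\]
Adding the two estimates yields $|T|+p+q\ge\depth_\ell\Delta-c$.

For the last assertion we may assume $\ell\ge2$. Let $\dim\Delta=d-1$, and let the $\Gamma|_F$ have dimension $e-1$. Then $\dim\Gamma=e-1$. By Proposition \ref{criterion}, $\depth_\ell\Delta=d$ and $c=d-e$. Hence $\depth_\ell\Gamma\ge e$, and $\Gamma$ satisfies $(S_\ell)$.
\end{proof}

\begin{cor}\label{conjcor}
If $A$ is an independent set of faces, then $\depth_\ell\Delta_A\ge\depth_\ell\Delta-1$. If $A$ is excellent and $\Delta$ satisfies $(S_\ell)$, then so does $\Delta_A$. Thus Conjecture \ref{HLconj} holds.
\end{cor}

\begin{proof}
If a facet $F$ contains no member of $A$, then $\Delta_A|_F$ is the simplex on $F$. If it contains $\tau\in A$, then $k[\Delta_A|_F]=k[x_v\mid v\in F]/(\prod_{v\in\tau}x_v)$, which is Cohen--Macaulay of dimension $|F|-1$. Both claims follow from Theorem \ref{main}; for the second we may assume $\ell\ge2$, so that $\Delta$ is pure.
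\end{proof}

\begin{cor}\label{converse}
Let $\Delta$ be pure and balanced of dimension $d-1$, and fix $2\le\ell\le e\le d$. Then $\Delta$ satisfies $(S_\ell)$ if and only if $(\st_\Delta U)_S$ does for every $U\in\Delta$ and every set $S$ of $e$ colors.
\end{cor}

\begin{proof}
Take $\Gamma=\Delta_S$ in Theorem \ref{exact}. Then $\Gamma|_\sigma$ is the simplex on the set $\sigma_S$ of vertices of $\sigma$ with colors in $S$. So $\mu(T,\sigma)$ is infinite unless $T=\sigma_S$, and
\[
\min_U\depth_\ell(\st_\Delta U)_S=\min\{|\sigma_S|+\kappa(\lk_\Delta\sigma)\mid\kappa(\lk_\Delta\sigma)<\ell\}.
\]
The least value of $|\sigma_S|$ over all $S$ of size $e$ is $\max\{0,|\sigma|-d+e\}$. Since $\ell\le e$, the right side is at least $e$ for every such $S$ if and only if $\depth_\ell\Delta\ge d$. Each $(\st_\Delta U)_S$ has dimension $e-1$, so Proposition \ref{criterion} finishes the proof.
\end{proof}

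\begin{remark}
The inequality in Theorem \ref{main} also holds for relative complexes, the setting of \cite{Wh22}. For a subcomplex $\Sigma\subseteq\Delta$, define $\kappa$ and $\depth_\ell$ of pairs using relative homology. Then
\[
\depth_\ell(\Gamma,\Gamma\cap\Sigma)\ge\depth_\ell(\Delta,\Sigma)-c,
\]
with $c$ as above. To see this, take $U=\varnothing$ in the proof of Lemma \ref{fiber} and replace $X_t$ by the pair $(X_t,X_t\cap\sd\Sigma)$. A chain lies in $\sd\Sigma$ exactly when its largest member lies in $\Sigma$. So the only change to $L_t$ is that $\lk_\Delta\sigma_t$ becomes the pair $(\lk_\Delta\sigma_t,\lk_\Sigma\sigma_t)$, where $\lk_\Sigma\sigma_t$ has no faces if $\sigma_t\notin\Sigma$. The inequality of the lemma for $U=\varnothing$ follows as before, and the proof of Theorem \ref{main} uses no other part of the lemma.
\end{remark}

\section{Depth of Type Selected Subcomplexes}

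Throughout this section, $\Delta$ is balanced of type $\ba$, and $d=|\ba|$ is the sum of the entries of $\ba$. Let $\be_C$ be the indicator vector of $C\subseteq[n]$. For $\bb\in M$, define the complex
\[
\Lambda_\bb=\{C\subseteq[n]\mid\bb+\be_C\in M\}.
\]
This is the upper Koszul complex of $I_M$ in degree $\ba-\bb$, so $\beta_{i,\ba-\bb}(I_M)=\dim_k\ho_{i-1}(\Lambda_\bb)$ by \cite[Theorem 1.34]{MS05}. Every multidegree carrying a Betti number of $I_M$ is the exponent of a least common multiple of generators, and hence has the form $\ba-\bb$ with $\bb\in M$. Therefore
\begin{equation}\label{delta}
\delta:=d-\reg_\ell I_M=\min\{|\bb|+\kappa(\Lambda_\bb)\mid\bb\in M,\ \kappa(\Lambda_\bb)<\ell\}.
\end{equation}

\begin{lem}\label{upper}
We have $\depth_\ell\Delta_M\le\delta$.
\end{lem}

\begin{proof}
Given $\bb\in M$, choose a facet $F$ and a subset $T\subseteq F$ of type $\bb$. Since $M$ is an order ideal, sending each vertex to its color defines a simplicial map $\lk_{\Delta_M}T\to\Lambda_\bb$. For each $j$ with $b_j<a_j$, choose $v_j\in(F\setminus T)\cap V_j$. Then $j\mapsto v_j$ defines a simplicial section of this map. Thus $\kappa(\lk_{\Delta_M}T)\le\kappa(\Lambda_\bb)$, and the claim follows from \eqref{delta}.
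\end{proof}

The decomposition in the next proof is akin to the one behind the equivariant Hochster formula of Murai and Raicu \cite{MR22}.

\begin{lem}\label{lower}
For every facet $F$ of $\Delta$, we have $\depth_\ell\Delta_M|_F\ge\delta$.
\end{lem}

\begin{proof}
Let $T\in\Delta_M|_F$, and let $L$ be its link in $\Delta_M|_F$. The augmented chain complex of the simplex on $F\setminus T$ is the exterior algebra $E$ on $F\setminus T$, with the derivation $\partial v=1$. It is graded by type. The augmented chain complex of $L$ is the sum of the components of $E$ whose type $\bu$ satisfies $\tp T+\bu\in M$.

For each color $j$ occurring in $F\setminus T$, choose a vertex $v_j\in F\setminus T$ of that color, and let $W$ be the set of the remaining vertices of $F\setminus T$. Replace each generator $w\in W$ of color $j$ by $w'=w-v_j$. This preserves the grading by type, and $\partial w'=0$. The chain complex of $L$ now has the basis
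\[
\bigwedge_{j\in C}v_j\wedge\bigwedge_{w\in G}w',\qquad G\subseteq W,\quad \tp T+\tp G+\be_C\in M,
\]
and $\partial$ acts on the first factor only. So it is the direct sum, over those $G\subseteq W$ for which $\bb=\tp T+\tp G$ lies in $M$, of the augmented chain complexes of the $\Lambda_\bb$ shifted by $|G|$.

If $\kappa(L)<\ell$, it follows that $\kappa(L)=|G|+\kappa(\Lambda_\bb)$ for one such $G$. Then $\kappa(\Lambda_\bb)<\ell$, and $|T|+\kappa(L)=|\bb|+\kappa(\Lambda_\bb)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
The upper bound is Lemma \ref{upper}. The lower bound follows from Lemma \ref{lower} and Theorem \ref{main}. As $\Delta$ is pure, the bounds agree when $\Delta$ satisfies $(S_\ell)$.

Let $c$ be the least degree of a generator of $I_M$. Then $\dim k[\Delta_M]=\max_{\bb\in M}|\bb|=d-c$. By Proposition \ref{criterion}, if $\ell\ge2$ and $\Delta$ satisfies $(S_\ell)$, then $\Delta_M$ satisfies $(S_\ell)$ exactly when $\reg_\ell I_M=c$. Since $\beta_{i,j}(I_M)=0$ for $j<i+c$, this is the stated condition.
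\end{proof}

\begin{remark}
When $\Delta$ is a simplex and $\ba=(1,\dots,1)$, the ideal $I_M$ is the Alexander dual of the Stanley--Reisner ideal of $\Delta_M$. The criterion in Theorem \ref{types} is then Yanagawa's \cite[Corollary 3.7]{Ya00}; see \cite{MT25} for Serre depth in this case.
\end{remark}

\section{Serre's Condition and Cohomological Dimension}

A local ring $(C,\fn)$ of prime characteristic is \emph{$F$-injective} if Frobenius acts injectively on every $H^i_\fn(C)$. A local ring $(C,\fn)$ containing a field is \emph{cohomologically full} \cite{DDM21} if the maps $H^i_\fn(C')\to H^i_\fn(C)$ are onto whenever $C'\to C$ is a surjection with nilpotent kernel from a Noetherian local ring of the same characteristic. Du Bois local rings essentially of finite type over $\mathbb C$ are cohomologically full, as are localizations of Stanley--Reisner rings; see \cite{MSS17,DDM21}.

\begin{lem}\label{thick}
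Let $(B,\fn)$ be a Noetherian local ring containing a field, and suppose that $B/\fa$ is $F$-injective or cohomologically full. If $i=\depth B/\fa$, then $H^i_\fn(B/\fa^s)\to H^i_\fn(B/\fa)$ is nonzero for all $s\ge1$.
\end{lem}

\begin{proof}
The target is nonzero, which settles the cohomologically full case. In characteristic $p$, choose $p^e\ge s$. The $e$th Frobenius of $B/\fa$ factors as $B/\fa\to B/\fa^s\to B/\fa$. So its injective action on $H^i_\fn(B/\fa)$ factors through the map in question.
\end{proof}

The duality and the spectral sequence below are those with which Schenzel \cite{Sc07} computes the formal grade of an ideal. For $\ell=\infty$, Theorem \ref{rings} amounts to combining his results with Lemma \ref{thick}. The additional point is that the index $\ell$ is preserved.

\begin{proof}[Proof of Theorem \ref{rings}]
Let $\fq\supseteq J$ be a prime with $i=\depth(R/J)_\fq<\ell$. We must show that
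\[
\depth_\ell R\le \dim R/\fq+i+\cd(J,R).
\]
Put $B=R_\fq$, $\fn=\fq B$ and $\fa=JB$. Let $D$ be a normalized dualizing complex of $B$, and let $K^j=H^{-j}(D)$.

By local duality, the maps of Lemma \ref{thick} are the Matlis duals of the maps
\[
\Ext^{-i}_B(B/\fa,D)\to\Ext^{-i}_B(B/\fa^s,D),
\]
so these are all nonzero. Their kernels form an ascending chain of proper submodules of a finitely generated module, so the union of the kernels is proper. Hence
\[
H^{-i}_\fa(D)=\varinjlim_s\Ext^{-i}_B(B/\fa^s,D)\ne0.
\]
The spectral sequence $H^a_\fa(K^j)\Rightarrow H^{a-j}_\fa(D)$ now gives an $a\ge0$ with $H^a_\fa(K^{a+i})\ne0$. This forces $a\le\cd(J,R)$. By Grothendieck's vanishing theorem, it also forces $\dim K^{a+i}\ge a$.

Choose a prime $\fp\subseteq\fq$ such that $\fp B$ is in the support of $K^{a+i}$ and $h:=\dim B/\fp B\ge a$. The complex $D_{\fp B}[-h]$ is a normalized dualizing complex of $R_\fp$, and it has nonzero cohomology in degree $-(a+i-h)$. Local duality over $R_\fp$ gives
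\[
\depth R_\fp\le a+i-h\le i<\ell.
\]
Thus $\fp$ is among the primes defining $\depth_\ell R$. Since $R$ is catenary, $\dim R/\fp=h+\dim R/\fq$. Therefore
\[
\depth_\ell R\le\dim R/\fp+a+i-h=\dim R/\fq+i+a,
\]
as required.

If $J$ is the radical of an ideal generated by $c$ members of a system of parameters, then $\cd(J,R)\le c$ and $\dim R/J=\dim R-c$. The last assertion follows from Proposition \ref{criterion}(2).
\end{proof}

To recover Theorem \ref{HL}, let $\Delta$ be pure and balanced, and put $\theta_j=\sum_{v\in V_j}x_v$. These elements form a system of parameters, and $x_v^2=x_v\theta_j$ for $v\in V_j$. So $k[\Delta_S]$ is the quotient of $k[\Delta]$ by the radical of $(\theta_j\mid j\notin S)$. The theorem also applies to intersections.

\begin{cor}
Let $X$ and $Y$ be equidimensional closed subschemes of a smooth variety $Z$ over an algebraically closed field, and suppose both satisfy $(S_\ell)$. Suppose that every component of $W=(X\cap Y)_{\mathrm{red}}$ has dimension $\dim X+\dim Y-\dim Z$, and that the local rings of $W$ are $F$-injective or cohomologically full. Then $W$ satisfies $(S_\ell)$.
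\end{cor}

\begin{proof}
The product $X\times Y$ is equidimensional. It satisfies $(S_\ell)$, being flat over $X$ with fibers satisfying $(S_\ell)$ \cite[Proposition 2.1.16]{BH98}. The diagonal of $Z\times Z$ is locally defined by $\dim Z$ equations. For a closed point $w\in W$, they form part of a system of parameters of the local ring of $X\times Y$ at $(w,w)$. Apply Theorem \ref{rings} to that ring.
\end{proof}

\section{Betti Numbers and Barycentric Subdivisions}

A \emph{simplicial poset} is a finite poset $\Delta$ with a least element $\varnothing$ in which every interval $\bar\sigma=[\varnothing,\sigma]$ is Boolean. Its face ring $k[\Delta]$ \cite{St91} has generators $x_\sigma$ for $\sigma\ne\varnothing$. For a simplicial complex it is the Stanley--Reisner ring, with $x_\sigma=\prod_{v\in\sigma}x_v$. Write $y_\sigma$ for the variables of $k[\sd\Delta]$, and give $x_\sigma$ and $y_\sigma$ degree $\rk\sigma$. Let $d$ be the largest rank, and let $P=k[t_1,\dots,t_d]$ with $\deg t_j=j$. The variable $t_j$ acts on the two rings as $\sum_{\rk\sigma=j}x_\sigma$ and $\sum_{\rk\sigma=j}y_\sigma$.

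We use two standard facts (see \cite{St91,BM25}). Each ring has a $k$-basis consisting of the monomials supported on chains. Restriction to a nonempty order ideal $\Sigma\subseteq\Delta$ is a $P$-linear surjection which keeps the basis monomials supported in $\Sigma$ and kills the others. Put $A_\sigma=k[\bar\sigma]$ and $B_\sigma=k[\sd\bar\sigma]$.

\begin{lem}\label{limit}
For a nonempty order ideal $\Sigma\subseteq\Delta$, restriction gives isomorphisms of graded $P$-modules
\[
k[\Sigma]\cong\varprojlim_{\sigma\in\Sigma}A_\sigma,\qquad k[\sd\Sigma]\cong\varprojlim_{\sigma\in\Sigma}B_\sigma.
\]
\end{lem}

\begin{proof}
Consider a compatible family $(f_\sigma)$ and a basis monomial whose largest face is $\tau$, where $\tau=\varnothing$ for the monomial $1$. The monomial belongs to the ring indexed by $\sigma$ exactly when $\sigma\ge\tau$, and then its coefficient in $f_\sigma$ equals its coefficient in $f_\tau$. So a compatible family is the same as a choice of one coefficient for each basis monomial supported in $\Sigma$.
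\end{proof}

\begin{proof}[Proof of Theorem \ref{bary}]
The first assertion is the second for the trivial group. By Lemma \ref{limit}, it suffices to construct graded $P$-isomorphisms $\varphi_\sigma\colon A_\sigma\to B_\sigma$ that commute with restrictions and satisfy $g\varphi_\sigma=\varphi_{g\sigma}g$ for $g\in G$. We induct on the rank, starting with $\varphi_\varnothing=\mathrm{id}_k$.

Let $\sigma$ have rank $r\ge1$, and let $\partial\sigma=\bar\sigma\setminus\{\sigma\}$. On $A_\sigma$ and $B_\sigma$, the variables $t_j$ with $j>r$ act as zero, while $t_r$ acts as $x_\sigma$ and $y_\sigma$ respectively. Hence
\[
A_\sigma/t_rA_\sigma=k[\partial\sigma],\qquad B_\sigma/t_rB_\sigma=k[\sd\partial\sigma].
\]
By Lemma \ref{limit}, the maps $\varphi_\tau$ with $\tau<\sigma$ induce a graded $P$-isomorphism $\psi_\sigma$ between these two quotients.

Now $A_\sigma$ is a polynomial ring in $r$ variables, on which $t_1,\dots,t_r$ act as the elementary symmetric polynomials. It is therefore a free $k[t_1,\dots,t_r]$-module. So $\psi_\sigma$ lifts to a graded $P$-linear map $\varphi_\sigma\colon A_\sigma\to B_\sigma$. Any such lift commutes with the restrictions to all $\tau<\sigma$. It is onto by the graded Nakayama lemma. It is then bijective, because the monomial bases show that $A_\sigma$ and $B_\sigma$ have the same Hilbert function.

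It remains to choose the lifts equivariantly. By induction, $g\psi_\sigma=\psi_{g\sigma}g$ for all $g\in G$. Take one $\sigma$ from each orbit of rank $r$, with stabilizer $G_\sigma$. As in \cite{BM25}, we average, replacing $\varphi_\sigma$ by $|G_\sigma|^{-1}\sum_{g\in G_\sigma}g\varphi_\sigma g^{-1}$. This is again a lift of $\psi_\sigma$, hence an isomorphism, and it commutes with $G_\sigma$. Then $\varphi_{g\sigma}:=g\varphi_\sigma g^{-1}$ is well defined and lifts $\psi_{g\sigma}$, which completes the induction.
\end{proof}

\begin{cor}\label{ARcor}
Let $k$ be any field and $G$ any group of automorphisms of $\Delta$. For all $i$ and $j$, the modules $\Tor^P_i(k[\Delta],k)_j$ and $\Tor^P_i(k[\sd\Delta],k)_j$ have the same class in the Grothendieck group of finite-dimensional $kG$-modules. In particular,
\[
\dim_k\Tor^P_i(k[\Delta],k)_j=\sum_{\substack{S\subseteq[d]\\ \sum_{s\in S}s=j}}\dim_k\ho_{|S|-i-1}\bigl((\sd\Delta)_S\bigr).
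\]
\end{cor}

\begin{proof}
A class in the Grothendieck group is determined by its (Brauer) character \cite[\S\S14.6, 18.2]{Se77}, and hence by its restrictions to the cyclic subgroups whose order is invertible in $k$. Over each such subgroup the two modules are isomorphic, by Theorem \ref{bary}. The displayed sum is $\dim_k\Tor_i^P(k[\sd\Delta],k)_j$, by the colorful Hochster formula \cite{AR23}.
\end{proof}

The depth formula of \cite[Corollary 4.5]{HL21} for $\Delta$ is what remains of this identity when one keeps only the largest $i$ that occurs and applies the Auslander--Buchsbaum formula.

\section{Open Problems and Examples}

The following examples show that the hypotheses and conclusions above are sharp.

\begin{example}
The common dimension in Theorem \ref{main} is needed. Let $\Delta$ have facets $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, and let $\Gamma$ have facets $\{1,2\}$, $\{3,4\}$. Then $\Delta$ and all the $\Gamma|_F$ are Cohen--Macaulay, but $\Gamma$ fails $(S_2)$.
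\end{example}

\begin{example}
The index $\ell$ cannot be raised. Let $2\le\ell<e\le d$, and let $\Delta$ be a balanced triangulation of the product of an $(\ell-1)$-sphere and a $(d-\ell)$-ball. Then $\kappa(\Delta)=\ell$, and $\kappa(\lk_\Delta\sigma)\ge d-|\sigma|$ for $\sigma\ne\varnothing$. So $\Delta$ satisfies $(S_\ell)$.

Let $\Gamma$ be any subcomplex whose restrictions to the facets satisfy $(S_\ell)$ and have dimension $e-1$. Lemma \ref{delete} gives $\kappa(\Gamma|_\sigma)\ge\min\{\ell,e-d+|\sigma|\}$. The minimum in Lemma \ref{fiber} is thus $\ell$, attained at $\sigma=\varnothing$. Hence $\kappa(\Gamma)=\ell<e$, and $\Gamma$ fails $(S_{\ell+1})$.

The same complex shows why the radical is taken in Theorem \ref{rings}. The ring $k[\Delta]/(\theta_1)$ has depth $\ell-1$ and dimension $d-1\ge\ell$, so it fails $(S_\ell)$.
\end{example}

\begin{example}\label{quartic}
The hypothesis on $R/J$ in Theorem \ref{rings} is needed. Let $k$ have positive characteristic, let $R=k[x,y,z,w]_{(x,y,z,w)}$, and let $J$ define the cone over the rational quartic $(s^4:s^3t:st^3:t^4)$. By \cite{Ha79}, $J$ is the radical of an ideal generated by two elements. Yet $R/J$ has dimension $2$ and depth $1$.
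\end{example}

\begin{example}\label{bowtie}
Both bounds in Theorem \ref{types} can be attained when they differ. Let $\Delta$ have facets $\{a,b,c\}$ and $\{a,b',c'\}$, each colored $1,2,3$ in the order written. Then $d=3$ and $\depth_2\Delta=2$. For a selection of two colors we have $\reg_2I_M=1$. The path $\Delta_{\{1,2\}}$ has Serre depth $2$, while the pair of disjoint edges $\Delta_{\{2,3\}}$ has Serre depth $1$.
\end{example}

The invertibility of $|G|$ in Theorem \ref{bary} is also needed: in characteristic $2$, a simplex of dimension at least $2$ admits no isomorphism that is equivariant for its full automorphism group \cite{BM25}.

Theorem \ref{types} computes $\depth_\ell\Delta_M$ whenever $\Delta$ satisfies $(S_\ell)$, and Example \ref{bowtie} shows that more information is required in general.

\begin{quest}
For a balanced complex $\Delta$ that fails $(S_\ell)$, which order ideals $M$ attain the lower bound in Theorem \ref{types}?
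\end{quest}

\end{document}
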